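\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{\noindent{\bf Proof}.\ }{\hspace*{\fill}\rule{1ex}{1.4ex}\par\medskip}
\numberwithin{equation}{section}

\newcommand{\pr}{{\mathbb P}}
\newcommand{\ex}{{\mathbb E}}
\newcommand{\bi}{{\mathbf i}}
\newcommand{\bj}{{\mathbf j}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A short proof of asymptotic independence in structured metapopulation models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barbour and Luczak showed that, in a large metapopulation with countably many
types, a small group of patches or animals can be coupled to independent Markov
jump processes. We give a short, self-contained proof. The probability that the
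coupling fails is bounded by an expected area, and hence by the time integral of
the error in the law of large numbers. A mean square bound on that error is
then enough, and it follows from Doob's inequality on counting the departures
from each type. The original error bounds are recovered under weaker
conditions, and their logarithmic factor disappears when the initial error is of
order $N^{-1/2}$.
\end{abstract}

\noindent
{\it Keywords:} Markov population processes, propagation of chaos, Poisson
embedding, metapopulation\\
{\it AMS subject classification:} 92D30, 60J27, 60B12\\
{\it Running head:} Asymptotic independence in metapopulations

\section{Introduction}

Models of structured metapopulations (Metz \& Gyllenberg 2001) and of parasitic
infection (Kretzschmar 1993) lead to Markov population processes with countably
many types and unbounded rates. Barbour \& Luczak [BL]~(2008, 2012) proved
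quantitative laws of large numbers for such processes, in the spirit of
Kurtz~(1970). In [BL]~(2014), going beyond a result of L\'eonard~(1990) for
bounded rates, they showed that small groups of patches or animals evolve almost
independently. Their argument has two parts. Their Theorem~2.1 and its
companions bound the coupling error, assuming a tail estimate for the distance
from the deterministic path. That estimate is then obtained from the main theorem
of [BL]~(2012), whose proof is much the longer part of the whole.

In this paper, both parts are proved directly. In Section~\ref{main}, the
population and the independent processes are driven by the same Poisson points.
No joint chain has to be specified, no marginals have to be identified, and one
construction serves for patches, animals and groups. This device is standard
(Sznitman 1991, Graham 1992, Br\'emaud \& Massouli\'e 1996), and related bounds in
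terms of compensators are due to Brown~(1983) and to Kabanov, Liptser \&
Shiryaev~(1986). It matches jump rates just as [BL]~(2014) do, and, since their
coupling argument is already short, the saving at this step is modest. What
matters is that we keep the error in the form of an expected integral, so that
sharp tail estimates are no longer needed.

The main saving comes in Section~\ref{LLN}, where two short lemmas replace the
appeal to [BL]~(2012). We retain from that paper the splitting of the drift, the
use of variation of constants, and the idea of passing to heavier weights. We
dispense with its exponential martingales, its separate treatment of common and
rare types, and its high probability bounds for moments, with the variance
conditions that they require. The auxiliary `empty migration' types of
[BL]~(2014) are also unnecessary. What remains is close to the classical argument
for finitely many types. It uses the compensation formula, the inequalities of
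Doob and Gronwall, and Kato's~(1954) semigroup, which is needed to define the
deterministic path. We do not reprove the tail estimate of [BL]~(2012) itself.
Section~\ref{examples} checks that our conditions follow from those of
[BL]~(2014), and treats their two examples.

\section{Main results}\label{main}

We use the model of [BL]~(2014). A patch has type $\bi\in\mathbb Z_+^d$ if it
holds $i_l$ animals of variety~$l$, $1\le l\le d$. There are $d$ further types
$l$, for animals in transit. The process $X^N$ counts the members of each
type~$z$; it has finite total and a given initial state, and does not explode.
Writing $x=N^{-1}X$, and $e(z)$ and $e_l$ for coordinate vectors, it jumps from
$X$ to $X+J$ at rate $N\alpha_J(x)$, as follows:
\[
\begin{array}{lll}
 & J & \alpha_J(x)\\[0.5ex]
{\rm I} & e(\bj)-e(\bi),\ \ \bj\ne\bi & x_\bi\{\bar\lambda_{\bi\bj}+\lambda_{\bi\bj}(x)\}\\
{\rm II} & e(\bi) & \beta_\bi(x)\\
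{\rm III} & -e(\bi) & x_\bi\{\bar\delta_\bi+\delta_\bi(x)\}\\
{\rm IV} & e(l)+e(\bi-e_l)-e(\bi),\ \ i_l\ge1\quad & x_\bi\{\bar\gamma_{\bi l}+\gamma_{\bi l}(x)\}\\
{\rm IV'} & e(l) & \sum_\bj x_\bj\{\bar\gamma'_{\bj l}+\gamma'_{\bj l}(x)\}\\
{\rm V} & e(\bi+e_l)-e(\bi)-e(l) & x_lx_\bi\sigma_{l\bi}(x)\\
{\rm VI} & -e(l) & x_l\{\bar\zeta_l+\zeta_l(x)\}.
\end{array}
\]
The barred quantities are constants, all coefficients are non-negative, and
each patch or animal has a finite total jump rate at every~$x$.

Fix $T,\delta>0$, a norm $\|\cdot\|$, and a continuous non-negative path
$(x(t),\,0\le t\le T)$. With $x^N:=N^{-1}X^N$, define
\[
  h_N(t):=\|x^N(t)-x(t)\|,\qquad
  \rho(\e):=T\wedge\inf\{t\colon h_N(t)>\e\}.
\]
The hypothesis made in [BL]~(2014, Section~2) is that
\begin{equation}\label{tail}
  \pr\Bigl[\sup_{t\le T}h_N(t)>\e_N\Bigr]\ \le\ P_T(N,\e_N)
  \qquad\mbox{for some }\e_N\le\delta .
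\end{equation}

The type $Y_N$ of a tagged patch jumps at rates $q(x^N(t);\cdot,\cdot)$, where
\[
  q(x;\bi,\bj):=\bar\lambda_{\bi\bj}+\lambda_{\bi\bj}(x)
  +\sum_{l=1}^d\Bigl({\bf 1}_{\{\bj=\bi-e_l\}}\{\bar\gamma_{\bi l}+\gamma_{\bi l}(x)\}
  +{\bf 1}_{\{\bj=\bi+e_l\}}x_l\sigma_{l\bi}(x)\Bigr),
\]
and $q(x;\bi,\Delta):=\bar\delta_\bi+\delta_\bi(x)$, the absorbing state $\Delta$
denoting destruction. Let $Y$ be the Markov process with rates
$q(x(t);\cdot,\cdot)$. Let $L_Y$ be the smallest constant $L$ such that
\begin{equation}\label{Lip}
  \sum_{y'\ne y}|q(x;y,y')-q(x(t);y,y')|\ \le\ L\,\|x-x(t)\|
\end{equation}
for all states $y$, all $t\le T$ and all $x\ge0$ with $\|x-x(t)\|\le\delta$.
If $L_Y<\infty$, the total rate out of each state is continuous in~$t$, so $Y$
is well defined up to explosion. It cannot explode while it agrees with $Y_N$,
so explosion plays no part below.

The constant used in [BL]~(2014) is
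\[
  D_Y:=\sup_\bi\Bigl\{\sum_\bj|D\lambda_{\bi\bj}|^*
  +\sum_l\bigl(|D\gamma_{\bi l}|^*+|D(x_l\sigma_{l\bi})|^*\bigr)+|D\delta_\bi|^*\Bigr\},
\]
where $|Df|^*$ is the supremum of the pointwise Lipschitz constant of $f$ over
the points within distance $\delta$ of the path. The segment from $x(t)$ to $x$
consists of such points, and so $L_Y\le D_Y$.

Now tag $K$ distinct patches, and let $V$ be the vector of their types. Let $W$
be a vector of $K$ independent processes with the rates of $Y$, with $W(0)=V(0)$.
For a coupling of the two, write
\[
   p_N:=\pr[V(t)\ne W(t)\mbox{ for some }t\le T].
\]
The last assertion of the following theorem is Theorem~2.1 of [BL]~(2014) when
$K=1$, and their Corollary~2.2 in general.

\begin{theorem}\label{patches}
If $L_Y<\infty$, there is a coupling such that, for any $\e\le\delta$,
\begin{equation}\label{bound}
  p_N\ \le\ KL_Y\,\ex\int_0^{\rho(\e)}h_N(t)\,dt+\pr[\rho(\e)<T].
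\end{equation}
In particular, under \eqref{tail}, $p_N\le KT\e_ND_Y+P_T(N,\e_N)$.
\end{theorem}

\begin{proof}
Let $a(\xi,v)$ be the total rate of those transitions of the Markov chain
$\xi=(X^N,V)$ after which $V=v$, and let $b(t,w,v)$ be the rate at which $W$
jumps from $w$ to~$v$. Take independent unit rate Poisson processes $\Pi_v$ on
$(0,\infty)^2$, one for each~$v$. A point $(t,u)$ of $\Pi_v$ moves $\xi$ if
$u\le a(\xi(t-),v)$, the position of $u$ in this interval selecting the
transition. It moves $W$ to $v$ if $u\le b(t,W(t-),v)$. For each process
separately, this is the usual construction from its rates.

At the first time $\tau$ at which $V$ and $W$ differ, one of them jumps to some
$v$ and the other does not. So $\Pi_v$ has a point between the two thresholds.
The region between the thresholds is predictable, and the expected number of
points in it is therefore its expected area. Thus, with $\rho=\rho(\e)$,
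\begin{equation}\label{area}
  \pr[\tau\le\rho]\ \le\ \ex\int_0^{\tau\wedge\rho}
  \sum_{v\ne V(t)}|a(\xi(t),v)-b(t,V(t),v)|\,dt .
\end{equation}
No transition changes two patches, so the sum is at most $KL_Yh_N(t)$,
by~\eqref{Lip}. Adding $\pr[\rho<T]$ gives \eqref{bound}. For the last assertion,
take $\e=\e_N$.
\end{proof}

The life history $Z_N$ of an animal records its variety, its offspring numbers,
and either the type of its patch or the fact that it is in transit or dead. Its
rates $q(x^N(t);\cdot,\cdot)$ come from sharing out I--VI among the animals
concerned, as in [BL]~(2014, (2.4)). Define $Z$ and $L_Z$ from these rates as
before. We need only two features of them. A migrant of variety $l$ enters any
given patch of type $\bi$ at rate $N^{-1}\sigma_{l\bi}(x^N(t))$. Also, two animals
that do not share a patch change state together only at a {\it meeting}, when
one enters the patch of the other. Let $\sigma^+$ be the supremum of all the
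$\sigma_{l\bi}$ within distance $\delta$ of the path, and set
$\kappa_N:=K^2\sigma^+/N$ if $K\ge2$, and $\kappa_N:=0$ if $K=1$.

\begin{corollary}\label{animals}
Let $V$ consist of the life histories of $K$ animals, no two initially in the
same patch, and let $W$ consist of independent processes with the rates of $Z$,
with $W(0)=V(0)$. If $L_Z<\infty$, then \eqref{bound} holds with $L_Z$ for $L_Y$
and with $T\kappa_N$ added. In particular, under \eqref{tail},
\[
  p_N\ \le\ KT\e_NL_Z+T\kappa_N+P_T(N,\e_N).
\]
\end{corollary}

\begin{proof}
Let $\xi$ also record which tagged animals share a patch; then \eqref{area} is
unchanged. A meeting moves two coordinates at once, which $W$ never does, so none
occurs before~$\tau$. When $k$ tagged animals are in transit, meetings occur at
rate at most $k(K-k)\sigma^+/N\le\kappa_N/4$. Each possible meeting adds its rate
to the sum in \eqref{area} at most three times: once as a double jump, and once
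for each of the two single jumps from whose rates it is missing. The sum is
thus at most $KL_Zh_N(t)+3\kappa_N/4$.
\end{proof}

\begin{remark}\label{DZ}{\rm
This gives Theorem~2.3 and Corollary~2.4 of [BL]~(2014). Their constant $D_Z$
bounds $L_Z$ for the same reason that $D_Y$ bounds $L_Y$, after one correction:
the landing rates $(x_\bi\sigma_{l\bi}(x))_\bi$ of a migrant must be measured in
$\ell_1$, rather than by a supremum over~$\bi$ as printed.

The correction is necessary. Take $d=1$, the norm of Section~\ref{LLN}, and only
transitions~V, with $\sigma_{1\bi}(x)=\|x-x(0)\|$, where $x(0)$ has mass $1/10$
on each of ten patch types. Then $x(t)=x(0)$, and $Z$ never leaves transit.
Form $X^N(0)$ by adding $N/100$ empty patches and one migrant to $Nx(0)$. For
large $N$, \eqref{tail} holds with $\e_N=\delta=0.02$ and $P_T=0$, and the
printed $D_Z$ is at most $0.1+4\delta$. With $T=1$, this would give
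$p_N\le0.0036$, whereas the migrant lands at rate at least $0.01$.}
\end{remark}

\section{A mean square law of large numbers}\label{LLN}

It remains to estimate the right hand side of \eqref{bound} from the transition
rates. From now on, take $\mu(\bi):=1+\sum_li_l$, $\mu(l):=1$ and $r:=d+6$, and
write
\[
  \|x\|:=\sum_z\mu(z)|x_z|,\qquad \|x\|_*:=\sum_z\mu(z)^2|x_z|,\qquad
  S_r(x):=\sum_z\mu(z)^rx_z .
\]
Split the drift as $\sum_J\alpha_J(x)J=Ax+F(x)$, where $Ax$ collects the
barred terms. The matrix $A$ is non-negative off the diagonal and non-positive on
it. We assume that
\begin{equation}\label{CA}
   A^T\mu\ \le\ w\mu\qquad\mbox{for some }w\ge0,
\end{equation}
and that each $\|\cdot\|$-bounded set of non-negative vectors has a constant $c$
such that, for all $x,x'$ in the set and all $z$,
\begin{gather}
  \sum_{J\colon J_z=-1}\alpha_J(x)\ \le\ c\,\mu(z)x_z; \label{Cexit}\\
  \sum_J\alpha_J(x)\{S_r(J)\}_+\ \le\ c\,\{1+S_r(x)\}; \label{Cmom}\\
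  \|F(x)\|\le c,\qquad \|F(x)-F(x')\|\ \le\ c\,\|x-x'\|. \label{CF}
\end{gather}
We also assume that $S_r(x^N(0))\le C_*$ for all $N$.

Write $\rho:=\rho(\delta)$. Before time $\rho$, both $x^N(t)$ and $x(t)$ lie in a
fixed bounded set, and $c$ refers to this set. The letter $C$ denotes constants
that do not depend on $N$ or~$K$.

\subsection{A priori bounds}

Define, coordinate by coordinate,
\[
  M(t):=x^N(t\wedge\rho)-x^N(0)-\int_0^{t\wedge\rho}\{Ax^N(s)+F(x^N(s))\}\,ds,
\]
and set $m:=\sup_{t\le T}\|M(t)\|_*$.

\begin{lemma}\label{noise}
$\ex m^2\le C/N$.
\end{lemma}

\begin{proof}
Discard the downward jumps of $S_r(x^N)$, and compensate the upward ones
using~\eqref{Cmom}. Gronwall's inequality then gives
\begin{equation}\label{moment}
  1+\ex S_r(x^N(t\wedge\rho))\ \le\ (1+C_*)e^{ct}.
\end{equation}
(To ensure finiteness, first stop also when $S_r(x^N)$ exceeds $n$, and then let
$n\to\infty$ by Fatou's lemma.)

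Let $n_z$ be the number of jumps of $X^N_z$ in $[0,\rho]$. They are all of size
one, and the arrivals at $z$ exceed the departures by at most $X^N_z(\rho)$.
Hence, by \eqref{Cexit},
\[
  \ex n_z\ \le\ N\,\ex\Bigl\{x^N_z(\rho)+2c\,\mu(z)\int_0^\rho x^N_z(s)\,ds\Bigr\},
\]
and \eqref{moment} gives $\sum_z\mu(z)^{d+5}\,\ex n_z\le CN$.

Each $M_z$ is thus a square integrable martingale, with
$\ex M_z(T)^2=N^{-2}\ex n_z$. There are $O(k^{d-1})$ types with $\mu(z)=k$, so
$\sum_z\mu(z)^{-d-1}<\infty$. By the Cauchy--Schwarz and Doob inequalities,
\[
  \ex m^2\ \le\ \sum_z\mu(z)^{-d-1}\,\sum_z\mu(z)^{d+5}\,\ex\sup_{t\le T}M_z(t)^2
  \ \le\ \frac C{N^2}\sum_z\mu(z)^{d+5}\,\ex n_z\ \le\ \frac CN .
\]
\end{proof}

\subsection{The deterministic equation}

Kato~(1954) showed that the minimal transition function of a conservative
$Q$-matrix acts as a strongly continuous contraction semigroup on $\ell_1$, whose
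generator agrees with $Q$ on finitely supported row vectors. By \eqref{CA}, this
applies to $Q_{zz'}:=\mu(z')A_{z'z}/\mu(z)-w{\bf 1}_{\{z=z'\}}$, completed by an
absorbing state. Undoing the scaling gives a strongly continuous semigroup $R$ on
$\{v\colon\|v\|<\infty\}$, with $\|R(t)\|\le e^{wt}$, whose generator agrees with
$A$ on finitely supported vectors. As in [BL]~(2014), the path $x$ is now taken to
be the solution on $[0,T]$ of
\begin{equation}\label{mild}
  x(t)\ =\ R(t)x(0)+\int_0^tR(t-s)F(x(s))\,ds .
\end{equation}

Applying \eqref{Cexit} at the unit vectors $e(z)/\mu(z)$ shows that
$|A_{zz}|\le C\mu(z)$. Hence
$\|Ae(z)\|=(A^T\mu)_z+2\mu(z)|A_{zz}|\le C\mu(z)^2$, and so
\begin{equation}\label{Abound}
   \|Av\|\ \le\ C\|v\|_* .
\end{equation}
Since the generator is closed, it agrees with $A$ whenever $\|v\|_*<\infty$.

\begin{lemma}\label{path}
Almost surely, $\sup_{t\le\rho}h_N(t)\le C\{h_N(0)+m\}$.
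\end{lemma}

\begin{proof}
On $[0,\rho]$, the function $u:=x^N-M$ is continuous and piecewise affine, with
slope $Ax^N+F(x^N)$, and $\|u(s)\|_*<\infty$ because $m<\infty$. Hence
$s\mapsto R(t-s)u(s)$ is piecewise continuously differentiable, with derivative
$R(t-s)\{AM(s)+F(x^N(s))\}$. Integrating over $[0,t]$ and subtracting
\eqref{mild}, we find that, for $t\le\rho$,
\begin{align*}
  x^N(t)-x(t)\ =\ {}&M(t)+R(t)\{x^N(0)-x(0)\}\\
  &+\int_0^tR(t-s)\{AM(s)+F(x^N(s))-F(x(s))\}\,ds .
\end{align*}
By \eqref{CF} and \eqref{Abound}, it follows that
$h_N(t)\le C\{h_N(0)+m+\int_0^th_N(s)\,ds\}$, and Gronwall's inequality completes
the proof.
\end{proof}

\subsection{The approximation}

\begin{theorem}\label{final}
Suppose that \eqref{CA}--\eqref{CF} hold, that $S_{d+6}(x^N(0))\le C_*$, and that
$x$ solves \eqref{mild} on $[0,T]$. Set $\theta_N:=\|x^N(0)-x(0)\|+N^{-1/2}$.
Then the couplings of Section~\ref{main} satisfy
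\begin{align*}
  p_N\ &\le\ C(KL_Y\theta_N+\theta_N^2) &&\mbox{for $K$ patches};\\
  p_N\ &\le\ C(KL_Z\theta_N+\theta_N^2)+T\kappa_N &&\mbox{for $K$ animals}.
\end{align*}
\end{theorem}

\begin{proof}
The two lemmas give $\ex\sup_{t\le\rho}h_N(t)^2\le C\theta_N^2$. Hence
$\ex\int_0^\rho h_N(t)\,dt\le C\theta_N$. Also $h_N(\rho)\ge\delta$ on
$\{\rho<T\}$, by right continuity, so that $\pr[\rho<T]\le C\theta_N^2$. Now apply
Theorem~\ref{patches} and Corollary~\ref{animals} with $\e=\delta$.
\end{proof}

In [BL]~(2014), it is assumed that $\theta_N=O(N^{-1/2}\sqrt{\log N})$. The terms
$KL\theta_N$ and $\theta_N^2$ are then of the orders $KN^{-1/2}\sqrt{\log N}$ and
$N^{-1}\log N$ obtained there, and groups of size $O(N^\alpha)$, $\alpha<1/2$, are
asymptotically independent. If $\theta_N=O(N^{-1/2})$, the logarithms disappear,
and any $K=o(N^{1/2})$ is allowed.

\section{Examples}\label{examples}

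\subsection{The general model of Barbour \& Luczak (2014)}

Condition \eqref{CA} is (3.18) of [BL]~(2014), and their bound on
$S_{2d+6}(x^N(0))$ implies ours. Their conditions (3.6)--(3.8), (3.10) and (3.22)
include the following, on each bounded set and uniformly in $\bi$ and~$l$. The
functions $\sigma_{l\bi}$, $\delta_\bi$, $\gamma_{\bi l}$, $\gamma'_{\bi l}$ and
$\zeta_l$ are bounded and Lipschitz, and
\begin{gather}
  \sum_\bj\bar\lambda_{\bi\bj}+\bar\delta_\bi+\bar\gamma_{\bi l}+\bar\gamma'_{\bi l}
  +\sum_\bj\lambda_{\bi\bj}(x)\{\mu(\bi)+\mu(\bj)\}\le c\mu(\bi); \label{E1}\\
  \sum_\bj\{\bar\lambda_{\bi\bj}+\lambda_{\bi\bj}(x)\}\{\mu(\bj)^r-\mu(\bi)^r\}_+\le c\mu(\bi)^r,
  \quad \sum_\bj\beta_\bj(x)\mu(\bj)^r\le c; \label{E2}\\
  \sum_\bj|\lambda_{\bi\bj}(x)-\lambda_{\bi\bj}(x')|\{\mu(\bi)+\mu(\bj)\}\le c\mu(\bi)\|x-x'\|; \label{E3}\\
  \sum_\bj|\beta_\bj(x)-\beta_\bj(x')|\mu(\bj)\le c\|x-x'\|. \label{E4}
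\end{gather}

These imply our assumptions. By \eqref{E1}, a patch leaves type $\bi$ at rate
$O(\mu(\bi))$, and a migrant leaves transit at a bounded rate; this is
\eqref{Cexit}. For \eqref{Cmom}, transitions I and II are covered by \eqref{E2},
and III, IV and VI have $S_r(J)\le0$. Transitions IV$'$ have $S_r(J)=1$ and
bounded total rate, and V has $S_r(J)\le2^r\mu(\bi)^r$ and
$\alpha_J(x)=O(x_\bi)$.

For \eqref{CF}, the contribution of II is covered by \eqref{E2} and \eqref{E4}.
Every other term of $F$ has the form $x_zg(x)J$, where, for V, we take $z=\bi$
and $g=x_l\sigma_{l\bi}$. Summing over the terms with a given $z$, the conditions
above give
\[
  \sum g(x)\|J\|\le C\mu(z),\qquad
  \sum|g(x)-g(x')|\,\|J\|\le C\mu(z)\|x-x'\|,
\]
and \eqref{CF} follows on summing over~$z$.

The same conditions make $L_Y$ and $\sigma^+$ finite. They also give
\[
   \sum_\bi|x_\bi\sigma_{l\bi}(x)-x'_\bi\sigma_{l\bi}(x')|\ \le\ C\|x-x'\|,
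\]
so that $L_Z$ is finite whenever $D_Z$ is, on either reading in Remark~\ref{DZ}.
Thus Theorem~\ref{final} applies.

\begin{remark}{\rm
Under the conditions of [BL]~(2014), $T$ can be arbitrary. Their (3.6), (3.7) and
(3.10) give \eqref{Cmom} for $r=1$ with a single constant $c$ for all $x$. The
argument for \eqref{moment} then bounds $1+\ex\|x^N(t)\|$ by
$(1+\|x^N(0)\|)e^{ct}$. Since $x^N(t)\to x(t)$ in probability for as long as $x$
exists, we have $1+\|x(t)\|\le(1+\|x(0)\|)e^{ct}$. The solution of \eqref{mild}
can cease to exist only if its norm tends to infinity (Pazy 1983, Chapter~6,
Theorem~1.4).}
\end{remark}

\subsection{The models of Metz \& Gyllenberg (2001) and Kretzschmar (1993)}

In the single species model of Metz \& Gyllenberg, the coefficients
$\sigma_{l\bi}$ are bounded constants, and all other unbarred coefficients vanish.
Suppose that the {\it per capita\/} birth and death rates are bounded, and that
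the catastrophe rate in a patch of size $i$ is $O(i)$. Then
\eqref{E1}--\eqref{E4} hold, and so does \eqref{CA}, with $w$ the supremum of the
{\it per capita\/} birth rates. The further condition in [BL]~(2014) on the
increments of the emigration rate is not needed.

In Kretzschmar's model, the non-zero coefficients are a parasite death rate
$\bar\lambda_{i,i-1}$ proportional to $i$, a host death rate $\bar\delta_i$ affine
in $i$, and
\[
  \lambda_{i,i+1}(x)=\frac{\lambda\sum_jjx_j}{c_0+\sum_jx_j},\qquad
  \beta_0(x)=\beta\sum_j\vartheta^jx_j,
\]
with $c_0>0$ and $0\le\vartheta\le1$. Both functions are bounded and Lipschitz on
bounded sets, so \eqref{E1}--\eqref{E4} hold, and \eqref{CA} holds with $w=0$.

In both models, therefore, if the seventh empirical moments are initially bounded
and $\|x^N(0)-x(0)\|=O(N^{-1/2})$, any $K$ patches can be coupled to independent
processes over $[0,T]$ with failure probability $O(KN^{-1/2})$.

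\end{document}
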